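\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Gr}{G_n(\R^{2n})}
\newcommand{\oGr}{\widetilde{G}_n(\R^{2n})}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\rC}{\widetilde{C}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\ind}{ind}
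\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title[Maps from Grassmann manifolds to spheres]{Equivariant maps from Grassmann manifolds to spheres and orthogonal shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Z/2$ act on the Grassmann manifold $\Gr$ by orthogonal complement, and write $n=2^am$ with $m$ odd.
The Fadell--Husseini index, computed by Barali\'c, Blagojevi\'c, Karasev and Vu\v{c}i\'c, shows that an equivariant map $\Gr\to S^k$ requires $k\geq 2^{a+1}-1$.
We prove that this bound is attained only when $n$ is a power of two, and that in general it is too small by an unbounded factor: for $m\geq 3$ one has $k\geq 2^a\lfloor\log_2m-\log_2\log_2m\rfloor$.
In particular the least possible $k$ tends to infinity with $n$.
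The proof uses a second involution on $\Gr$ and a quantitative form of Miller's theorem.
It also applies to oriented Grassmann manifolds and to flag manifolds.
As a consequence, for a prime power $q$, any $k$, and every $n$ above an explicit bound, a convex body in $\R^{qn}$ has $q$ mutually orthogonal $n$-dimensional shadows on which $k$ prescribed continuous functions agree.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Grassmann manifold $\Gr$ of $n$-dimensional linear subspaces of $\R^{2n}$ carries the free involution $V\mapsto V^{\perp}$.
The Borsuk--Ulam problem for this involution asks how many continuous real functions on $\Gr$ can always be made to agree, simultaneously, at some subspace and at its complement.
The known lower bound depends only on the power of two dividing $n$, and for odd $n$ it allows a single function.
We show that the answer tends to infinity with $n$.

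\medskip
Questions of this kind are measured by the numerical indices introduced by Krasnosel'ski\u{\i}, by Yang, and by Conner and Floyd; see \cite{CF1,CF2}.
Lower bounds for them usually come from cohomology, for instance from the ideal valued index of Fadell and Husseini \cite{FH}.
The cohomological index of $\Gr$ was estimated by Karasev \cite{Karasev} and determined by Barali\'c, Blagojevi\'c, Karasev and Vu\v{c}i\'c \cite{BBKV}.
Basu and Kundu \cite{BasuKundu} carried out the corresponding computation for flag manifolds at odd primes.
It is known from other examples that cohomology may miss most of the answer.
Stolz \cite{Stolz} proved that the index of multiplication by $i$ on $\RP^{2N-1}$ grows linearly with $N$, although the cohomological bound equals one.
Bartsch \cite{Bartsch} deduced from the Segal conjecture an asymptotic Borsuk--Ulam theorem for representation spheres of $p$-groups.
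For the $K$-theory approach to cyclic $p$-groups see Crabb \cite{Crabb}.

\medskip
Let $\Z/2=\langle\omega\rangle$ act on spheres antipodally.
The {\em index} of a free $\Z/2$-space $X$ is the number
\[
\ind X:=\min\{k : \text{there is a $\Z/2$-map } X\longrightarrow S^k\}.
\]
The {\em Fadell--Husseini index} $\Index_{\Z/2}(X;\F_2)$ is the kernel of the map from $H^*(\B(\Z/2);\F_2)=\F_2[t]$ to the cohomology of the Borel construction of $X$.
If it equals $\langle t^d\rangle$, then $\ind X\geq d-1$.

We set $\omega\cdot V=V^\perp$ on $\Gr$.
For even $n$ the same formula defines an action on the oriented Grassmann manifold $\oGr$, where $V^\perp$ is oriented so that $V\oplus V^\perp$ is positive.
Throughout, $n=2^a(2b+1)$ with integers $a,b\geq0$.
The main results of \cite[Thms.\,1.1 and 1.2]{BBKV} give
\begin{equation}
\label{eq:BBKV}
\Index_{\Z/2}(\Gr;\F_2)=\langle t^{2^{a+1}}\rangle,
\qquad
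\Index_{\Z/2}(\oGr;\F_2)=
\begin{cases}
\langle t^3\rangle, & a=1,\\
\langle t^{2^{a+1}}\rangle, & a\geq2.
\end{cases}
\end{equation}
Together with an explicit map to $S^{2n-1}$, see \cite[Prop.\,2.4]{BBKV}, this yields
\begin{equation}
\label{eq:known}
2^{a+1}-1\leq \ind\Gr\leq 2n-1.
\end{equation}
To our knowledge these are the best bounds in the literature.
They coincide when $n$ is a power of two.
Our first two theorems improve the lower bound for every other $n$, by a factor that tends to infinity with $b$.

\begin{theorem}
\label{th:main1}
Let $n=2^a(2b+1)$, and let $s\geq1$ be an integer.
\begin{enumerate}[\rm (i)]
\item If $s2^s\leq 2b$, then
\[
\ind\Gr\geq 2^as.
\]
For $a\geq2$ the same inequality holds for $\oGr$.
\item If $s2^s<n$, then $\ind\Gr\geq s$. For $a\geq1$ the same inequality holds for $\oGr$.
\end{enumerate}
\end{theorem}

For $x\geq3$ the integer $s=\lfloor\log_2x-\log_2\log_2x\rfloor$ satisfies $s2^s<x$.
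Taking $x=2b+1$ gives the bound in the abstract, and taking $x=n$ gives
\[
\ind\Gr\geq\lfloor\log_2n-\log_2\log_2n\rfloor\qquad\text{for all }n\geq3.
\]
The next theorem is more elementary and covers the small values of $b$.

\begin{theorem}
\label{th:main2}
Let $n=2^a(2b+1)$ with $b\geq1$. Then
\[
\ind\Gr\geq2^{a+1},
\qquad
\ind\oGr\geq
\begin{cases}
3, & a=1,\\
2^{a+1}, & a\geq2.
\end{cases}
\]
Hence the lower bound in \eqref{eq:known} is attained if and only if $n$ is a power of two.
\end{theorem}

The method of Theorem \ref{th:main1} works at every prime $p$.
Let $q=p^r$ with $r\geq1$, and let $G=(\Z/p)^r$.
Denote by $F_{q,n}=\OO(qn)/\OO(n)^q$ the flag manifold of families $V=(V_g)_{g\in G}$ of mutually orthogonal $n$-dimensional subspaces of $\R^{qn}$, with the action $(h\cdot V)_g=V_{g-h}$.
Let $W_q\subseteq\R^G$ be the orthogonal complement of the constants in the regular representation.

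\begin{theorem}
\label{th:main3}
Let $k\geq1$ and $D=(q-1)k$.
If $n>Dp^D$, then there is no $G$-map $F_{q,n}\longrightarrow S(W_q^{\oplus k})$.
\end{theorem}

These theorems strengthen the known results on orthogonal shadows.
In the two corollaries below, $\alpha_1,\ldots,\alpha_k$ are arbitrary real functions on the $n$-dimensional compact convex subsets of the ambient space, continuous in the Hausdorff metric.
Convex bodies have non-empty interior, and $p_V$ is the orthogonal projection onto $V$.

\begin{corollary}
\label{cor:shadows}
Let $n=2^a(2b+1)$ with $b\geq1$, let $s$ be the largest integer with $s2^s\leq2b$, and let $k=2^a\max\{2,s\}$.
For every convex body $C\subseteq\R^{2n}$ there is a subspace $V\in\Gr$ with
\[
\alpha_i(p_V(C))=\alpha_i(p_{V^\perp}(C))\qquad\text{for all }1\leq i\leq k.
\]
\end{corollary}

\begin{corollary}
\label{cor:flags}
Let $q$ be a power of a prime $p$, let $k\geq1$, and let $n>(q-1)k\,p^{(q-1)k}$.
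For every convex body $C\subseteq\R^{qn}$ there are mutually orthogonal $n$-dimensional subspaces $V_1,\ldots,V_q$ with
\[
\alpha_i(p_{V_1}(C))=\cdots=\alpha_i(p_{V_q}(C))\qquad\text{for all }1\leq i\leq k.
\]
\end{corollary}

\begin{proof}[Proof of the corollaries]
We use the test map of \cite{BBKV,BasuKundu}.
The numbers $\alpha_i(p_{V_g}(C))$ define a $G$-map $F_{q,n}\to(\R^G)^{\oplus k}$.
If the required subspaces do not exist, its projection to $W_q^{\oplus k}$ has no zero, and normalizing gives a $G$-map $F_{q,n}\to S(W_q^{\oplus k})$.
For Corollary \ref{cor:flags} this contradicts Theorem \ref{th:main3}.
For Corollary \ref{cor:shadows} we have $F_{2,n}=\Gr$ and $S(W_2^{\oplus k})=S^{k-1}$, and it contradicts Theorem \ref{th:main1} or Theorem \ref{th:main2}.
\end{proof}

The same proof applies to the sections $C\cap V$ when the origin is interior to $C$.
For comparison, \cite[Cor.\,1.3]{BBKV} allows $k=2^{a+1}-1$ functions.
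For odd $n$ this is one function, whereas Corollary \ref{cor:shadows} gives two for $n\geq3$, three for $n\geq25$, four for $n\geq65$, and so on.
When $q=p$ is an odd prime and $p^c$ is the largest power of $p$ dividing $n$, Basu and Kundu \cite{BasuKundu} obtain the conclusion of Corollary \ref{cor:flags} for $k<2(p^{c+1}-1)/(p-1)$.
Corollary \ref{cor:flags} needs no divisibility assumption on $n$.

\medskip
The idea behind Theorem \ref{th:main1} is as follows.
Interchanging the summands of $\R^n\oplus\R^n$ defines a second involution $\tau$ of $X=\Gr$, which commutes with $\omega$.
Let $\hX\supseteq X$ be the Borel construction of $\tau$.
Since $\omega\tau$ has a fixed point, $\hX$ has no $\omega$-equivariant map to any sphere.
On the other hand, up to dimension $n$ the space $\hX$ looks like $X\times\RP^\infty$.
By Miller's theorem \cite{Miller} the space of pointed maps from $\RP^\infty$ to a sphere is weakly contractible, which suggests that an equivariant map on $X$ should extend over $\hX$.
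We carry out a finite part of this extension in the Bousfield--Kan tower of the sphere, descending one stage of the tower at each step.
About $\log_2n$ stages are available.
The factor $2^a$ comes from \eqref{eq:BBKV} applied to $G_{n/2}(\R^n)$, which lets each step cover $2^a$ dimensions.

Using Miller's theorem to discard a classifying space is the idea of Zabrodsky's lemma (see \cite{Miller}).
The stepwise descent is a variant of the ghost lemma (see \cite{Christensen}).
We do not improve the upper bound in \eqref{eq:known}, and the exact order of growth of $\ind\Gr$ for odd $n$ remains open.

\section{First improvement of the index estimate}
\label{sec:first}

In this section we record two standard lemmas and use them to go one step beyond the cohomological bound.
Chains are cellular, and the coefficients are $\F_2$.
We give $S^{e-1}$ its usual structure with cells $\sigma_i$ and $\omega\sigma_i$ for $0\leq i\leq e-1$, so that $\partial\sigma_i=(1+\omega)\sigma_{i-1}$.
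The first lemma goes back to Yang \cite{Yang}; see also \cite{Walker}.

\begin{lemma}
\label{lem:chain}
Let $A$ be a free $\Z/2$-CW complex with $t^{e-1}\notin\Index_{\Z/2}(A;\F_2)$.
Then there is an equivariant, augmentation preserving chain map $\varphi\colon C_*(S^{e-1})\longrightarrow C_*(A)$.
\end{lemma}

\begin{proof}
Let $\bar A$ be the orbit space.
Transfer and projection form an exact sequence $0\to C_*(\bar A)\to C_*(A)\to C_*(\bar A)\to0$, whose connecting homomorphism is the cap product with $t$.
Choose a cycle in $\bar A$ on which $t^{e-1}$ takes the value $1$, and lift it to a chain $c_{e-1}$ in $A$.
Applying the connecting homomorphism repeatedly gives chains $c_i$ with $\partial c_i=(1+\omega)c_{i-1}$, and $c_0$ has augmentation $1$.
Put $\varphi(\sigma_i)=c_i$.
\end{proof}

\begin{lemma}
\label{lem:conn}
The map $F_{q,n}\to\B\OO(n)^{q-1}$ classifying $q-1$ of the tautological bundles is $n$-connected.
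So is the classifying map $\oGr\to\B\SO(n)$.
\end{lemma}

\begin{proof}
The homotopy fibers are the Stiefel manifolds $\OO(qn)/\OO(n)$ and $\SO(2n)/\SO(n)$, which are $(n-1)$-connected.
\end{proof}

\begin{proposition}
\label{prop:onestep}
Let $b\geq1$, and let $X$ be $\Gr$, or $\oGr$ with $n$ even.
If $\Index_{\Z/2}(X;\F_2)=\langle t^d\rangle$, then there is no $\Z/2$-map $X\longrightarrow S^{d-1}$.
\end{proposition}

\begin{proof}
By \eqref{eq:BBKV} we have $2\leq d\leq2^{a+1}$.
Suppose that $f\colon X\to S^{d-1}$ is a $\Z/2$-map, which we may take to be cellular.
Let $\varphi\colon C_*(S^{d-1})\to C_*(X)$ be given by Lemma \ref{lem:chain}, and write $f_*\varphi(\sigma_i)=\gamma_i\sigma_i$ with $\gamma_i\in\F_2[\Z/2]$.
The element $\gamma_0$ has augmentation $1$, and $(1+\omega)\gamma_i=(1+\omega)\gamma_{i-1}$.
So all $\gamma_i$ have augmentation $1$, and $f_*\varphi$ fixes the fundamental cycle $(1+\omega)\sigma_{d-1}$.
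Hence $f$ pulls the generator of $H^{d-1}(S^{d-1})$ back to a non-zero class $x$.
All Steenrod squares of positive degree vanish on $x$.

Let $Y$ be $\B\OO(n)$ or $\B\SO(n)$, respectively.
By Lemma \ref{lem:conn} the map $H^j(Y)\to H^j(X)$ is bijective for $j<n$, so $x$ comes from a non-zero class $y\in H^{d-1}(Y)$.
For $i\leq a$ the class $\Sq^{2^i}y$ has degree at most $3\cdot2^a-1<n$ and restricts to zero on $X$, so it vanishes.
For $i>a$ it vanishes because $2^i>\deg y$.
The operations $\Sq^{2^i}$ generate the Steenrod algebra, and therefore $y^2=\Sq^{d-1}y=0$.
This is impossible, since $H^*(Y)$ is a polynomial ring.
\end{proof}

\section{The Bousfield--Kan tower of a representation sphere}
\label{sec:tower}

In this section we prove a general criterion for the non-existence of equivariant maps, Theorem \ref{th:criterion}.

Let $G=(\Z/p)^r$.
Coefficients are in $\F=\F_p$, and $\mathcal A$ is the mod $p$ Steenrod algebra.
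We write $B$ for a copy of $\B G$ with base point $b_0$ and {\em trivial} $G$-action.
We fix an orthogonal representation $W$ of $G$ of dimension $D\geq1$, with $D$ even if $p$ is odd.
Let $S^W$ be its one-point compactification and let $S:=\Sigma S^W$, a sphere of dimension $D+1$.

The spaces and pairs that occur as sources of maps are assumed to be of finite type, that is, $G$-homotopy equivalent to $G$-CW complexes with finitely many cells in each dimension.
We pass between spaces and simplicial sets without comment.
For pointed $G$-spaces $P$ and $Y$, let $\Map_G(P,Y)$ be the space of pointed $G$-maps $\E G_+\wedge P\to Y$, and put
\[
[P,Y]_G:=\pi_0\Map_G(P,Y),\qquad \rH_G^*(P):=\rH^*(\E G_+\wedge_GP).
\]
These are invariant under $G$-maps that are non-equivariant weak equivalences.
Cofiber sequences in $P$ give exact sequences, and $\pi_u\Map_G(P,Y)=[\Sigma^uP,Y]_G$.

\subsection{The tower}
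For a pointed simplicial set $Y$ let $RY:=\F[Y]/\F[*]$, so that $\pi_*RY=\rH_*(Y)$.
Iterating $R$ gives the cosimplicial resolution $S\to R^{\bullet+1}S$ of Bousfield and Kan \cite[Ch.\,I]{BKbook}.
Its partial totalizations $T_i:=\Tot_i(R^{\bullet+1}S)$ form a tower
\[
S\longrightarrow\cdots\longrightarrow T_2\longrightarrow T_1\longrightarrow T_0=RS.
\]
By functoriality this is a tower of pointed $G$-spaces.

The simplicial $\F[G]$-module $RS$ has one non-zero homotopy group, namely $\F$ in degree $D+1$, and the $p$-group $G$ acts trivially on it.
Truncating its normalized chain complex gives a zigzag of equivariant weak equivalences between $RS$ and $K(\F,D+1)$ with the trivial action.
We apply $R^i$ to this zigzag.
Since $R^iK(\F,D+1)$ is a simplicial vector space, $R^{i+1}S$ is equivalent to a product $\prod_{\alpha\in I_i}K(\F,d_\alpha)$ with trivial action and with finitely many factors in each degree.
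Thus there are bijections
\begin{equation}
\label{eq:E1}
[P,R^{i+1}S]_G\cong\prod_{\alpha\in I_i}\rH_G^{d_\alpha}(P),
\end{equation}
natural in $P$ and additive when $P$ is a suspension.

Under \eqref{eq:E1} a coface map $R^{i+1}S\to R^{i+2}S$ is a family, indexed by $\beta\in I_{i+1}$, of classes in
\[
\rH_G^*(R^{i+1}S)\cong H^*(\B G)\otimes\rH^*\Big(\prod_{\alpha\in I_i}K(\F,d_\alpha)\Big).
\]
By the theorems of Serre and Cartan, the second factor is spanned by non-empty products of Steenrod operations applied to fundamental classes.
Products vanish in $\rH_G^*(\Sigma^uP)$ for $u\geq1$.
Consequently the alternating sum $\delta$ of the cofaces on $\pi_u\Map_G(P,R^{\bullet+1}S)$ has the form
\begin{equation}
\label{eq:delta}
(\delta x)_\beta=\sum_l c_l\cdot\theta_l(x_{\alpha_l}),\qquad c_l\in H^*(\B G),\quad\theta_l\in\mathcal A.
\end{equation}
For each $\beta$ the sum is finite, and the data $c_l,\theta_l,\alpha_l$ do not depend on $P$.

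By a {\bf module} we mean a subquotient $M$ of some $\rH_G^*(P)$ with respect to the actions of both $H^*(\B G)$ and $\mathcal A$.
For $u\geq1$, formula \eqref{eq:delta} makes the groups $\prod_{\alpha\in I_i}(\Sigma^uM)^{d_\alpha}$, $i\geq0$, into a cochain complex that depends only on the isomorphism class of $M$.
We denote its $i$-th cohomology group by $E^{i,u}(M)$.
A short exact sequence of modules gives, for each $u$, a long exact sequence of these groups.

\begin{lemma}
\label{lem:tower}
Let $j\geq1$, and suppose that $E^{i,i+1}(\rH_G^*(P))=0$ for $0\leq i\leq j-1$.
Then the map $[\Sigma P,T_j]_G\longrightarrow[\Sigma P,T_{j-1}]_G$ is trivial.
\end{lemma}

\begin{proof}
The cosimplicial space $Y^\bullet=\Map_G(P,R^{\bullet+1}S)$ is grouplike, hence fibrant, and $\Tot_iY^\bullet=\Map_G(P,T_i)$.
Let $\Phi_i$ be the fiber of $\Tot_iY^\bullet\to\Tot_{i-1}Y^\bullet$, where $\Tot_{-1}$ is a point.
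By \cite[Ch.\,X, \S\S6--7]{BKbook}, $\pi_h\Phi_i$ is the $i$-th term of the normalized complex of $\pi_{h+i}Y^\bullet$, and the composite $\pi_{h+1}\Phi_{i-1}\to\pi_{h+1}\Tot_{i-1}Y^\bullet\to\pi_h\Phi_i$ is $\pm\delta$.

Take $x\in\pi_1\Tot_jY^\bullet$, with images $x_i\in\pi_1\Tot_iY^\bullet$.
We show by induction that $x_i$ is trivial for $i\leq j-1$.
If $x_{i-1}$ is trivial, then $x_i$ comes from some $y\in\pi_1\Phi_i$.
Since $x_i$ lifts to $x_{i+1}$, we have $\delta y=0$.
By assumption $y$ is then a coboundary.
So it comes from $\pi_2\Tot_{i-1}Y^\bullet$, and its image $x_i$ is trivial.
\end{proof}

\subsection{Vanishing in a range of degrees}
Let $P_0$ be a pointed space without group action.
Then $\rH^*(P_0)=\rH_G^*(G_+\wedge P_0)$ is a module on which $H^{>0}(\B G)$ acts by zero.
Since $\Map_G(G_+\wedge P_0,-)$ is equivalent to the ordinary pointed mapping space, $E^{i,u}(\rH^*(P_0))$ is the $E_2$-term of the ordinary unstable Adams spectral sequence for maps $P_0\to S^{D+1}$.
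By our parity assumption, $H^*(S^{D+1})$ is the free unstable algebra on the unstable module $\Sigma^{D+1}\F$.
In this situation
\begin{equation}
\label{eq:Ext}
E^{i,u}(\rH^*(P_0))\cong\Ext^i_{\mathcal U}\big(\Sigma^{D+1}\F,\Sigma^u\rH^*(P_0)\big)\qquad(u\geq1),
\end{equation}
where $\mathcal U$ is the category of unstable $\mathcal A$-modules; see \cite{BKring,Miller}.
We need two classical facts about these groups.
The second is the algebraic core of Miller's theorem for spheres and rests on work of Carlsson \cite{Carlsson} and Miller \cite{Miller}.

\begin{proposition}
\label{prop:classical}
Let $i,j\geq0$ and $u\geq1$.
\begin{enumerate}[\rm (i)]
\item $E^{i,u}(\Sigma^j\F)=0$ whenever $u+j-i>p^iD+1$.
\item $E^{i,u}(\Sigma^j\rH^*(B))=0$.
\end{enumerate}
Here $H^{>0}(\B G)$ acts by zero on both modules.
\end{proposition}

\begin{proof}
We use \eqref{eq:Ext} with $P_0=S^j$ and with $P_0=\Sigma^jB$.

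(i) The group $\Ext^i_{\mathcal U}(\Sigma^{D+1}\F,\Sigma^v\F)$ is the homology of the unstable lambda complex $\Lambda(D+1)$ in length $i$ and stem $v-i-(D+1)$; see \cite{BC,BKring} and, for odd $p$, \cite{HM}.
For $p=2$ this complex is spanned by monomials $\lambda_{k_1}\cdots\lambda_{k_i}$ with $k_1\leq D$ and $k_{l+1}\leq2k_l$, where $\lambda_k$ has stem $k$.
For odd $p$ it is spanned by monomials in generators $\lambda_k,\mu_k$ of stem at most $2(p-1)k$, whose indices satisfy $k_1\leq D/2$ and $k_{l+1}\leq pk_l$.
In both cases a monomial of length $i$ has stem at most $(p^i-1)D$.
So the group vanishes if $v-i>p^iD+1$.

(ii) The exact functor $\rH^*(B)\otimes-$ on $\mathcal U$ has a left adjoint, the reduced Lannes functor $\overline T$.
This functor is exact and vanishes on finite modules \cite{Lannes,Schwartz}.
It therefore carries projective resolutions to projective resolutions, and for every $N\in\mathcal U$
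\[
\Ext^i_{\mathcal U}(\Sigma^{D+1}\F,\rH^*(B)\otimes N)\cong\Ext^i_{\mathcal U}(\overline T\Sigma^{D+1}\F,N)=0.
\]
Take $N=\Sigma^{u+j}\F$.
\end{proof}

We pass to other modules by filtering.

\begin{lemma}
\label{lem:filter}
Let $M=M_0\supseteq M_1\supseteq\cdots$ be modules, with $M_j$ concentrated in degrees $\geq j$.
Fix $i$ and $u$.
If $E^{i,u}(M_j/M_{j+1})=0$ for all $j$, then $E^{i,u}(M)=0$.
\end{lemma}

\begin{proof}
Let $x_0$ be an $i$-cocycle.
Inductively write $x_j=\delta y_j+x_{j+1}$, where $y_j$ has coordinates in $\Sigma^uM_j$ and $x_{j+1}$ is a cocycle with coordinates in $\Sigma^uM_{j+1}$.
The sum $y=\sum_jy_j$ is finite in every coordinate.
The sums in \eqref{eq:delta} are finite, so $\delta y=x_0$.
\end{proof}

\begin{definition}
A pointed $G$-space $P$ is {\bf $n$-split} if, for some pointed $G$-space $Q$, it is joined to $Q\wedge B$ by a finite zigzag of pointed $G$-maps whose mapping cones have zero reduced cohomology in degrees $\leq n+1$.
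\end{definition}

If $P$ is $n$-split, then so is $P'\wedge P$ for every pointed $G$-space $P'$, by the K\"unneth formula.
The following is the quantitative form of Miller's theorem that we use.

\begin{proposition}
\label{prop:miller}
Let $P$ be $n$-split, and let $p^sD<n$.
Then the map $[\Sigma P,T_j]_G\longrightarrow[\Sigma P,T_{j-1}]_G$ is trivial for all $1\leq j\leq s$.
\end{proposition}

\begin{proof}
Put $M=\rH_G^*(P)$, fix $0\leq i\leq s-1$, and let $u=i+1$.
By Lemma \ref{lem:tower} it suffices to prove that $E^{i,u}(M)=0$.

First let $L$ be any module concentrated in degrees $>n$.
The quotients of its filtration by degree are finite sums of modules $\Sigma^l\F$ with $l\geq n+1$.
For $i'\in\{i,i+1\}$ we have
\[
u+l-i'\geq n+1>p^sD+1\geq p^{i'}D+1.
\]
So Proposition \ref{prop:classical}(i) and Lemma \ref{lem:filter} give
\begin{equation}
\label{eq:high}
E^{i,u}(L)=E^{i+1,u}(L)=0.
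\end{equation}

Next let $M'=\rH_G^*(Q\wedge B)=\rH_G^*(Q)\otimes\rH^*(B)$.
Since $G$ acts trivially on $B$, the ring $H^*(\B G)$ acts through the first factor.
Hence the subspaces $\rH_G^{\geq l}(Q)\otimes\rH^*(B)$ are submodules.
By the Cartan formula the successive quotients are finite sums of modules $\Sigma^l\rH^*(B)$, with $H^{>0}(\B G)$ acting by zero.
Proposition \ref{prop:classical}(ii) and Lemma \ref{lem:filter} give $E^{i,u}(M')=0$.

The mapping cones in the zigzag have zero reduced Borel cohomology in degrees $\leq n+1$.
So the zigzag induces an isomorphism of modules $M/M^{>n}\cong M'/M'^{>n}=:\overline M$.
Consider the exact sequences
\begin{gather*}
E^{i,u}(M')\longrightarrow E^{i,u}(\overline M)\longrightarrow E^{i+1,u}(M'^{>n}),\\
E^{i,u}(M^{>n})\longrightarrow E^{i,u}(M)\longrightarrow E^{i,u}(\overline M).
\end{gather*}
By \eqref{eq:high}, the first gives $E^{i,u}(\overline M)=0$, and then the second gives $E^{i,u}(M)=0$.
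\end{proof}

\subsection{A criterion for the non-existence of equivariant maps}

\begin{theorem}
\label{th:criterion}
Let $(\hX,X)$ be a $G$-CW pair of finite type, with $\hX$ connected and $X$ non-empty, and let $Z=\hX/X$.
Let a $G$-space $A$ and an integer $e\geq1$ be of one of the following two kinds:
\begin{enumerate}[\rm (a)]
\item $A=G$ and $e=1$;
\item $G=\Z/2$, and $A$ is a finite free $G$-CW complex with $t^{e-1}\notin\Index_{\Z/2}(A;\F_2)$.
\end{enumerate}
Assume that
\begin{enumerate}[\rm (1)]
\item there is a $G$-map $\E G\longrightarrow\hX$,
\item the space $A_+\wedge Z$ is $n$-split, and
\item the Euler class of $W$ in $H^D(\B G)$ is non-zero.
\end{enumerate}
If $D\leq es$ and $p^sD<n$ for some integer $s\geq1$, then there is no $G$-map $X\longrightarrow S(W)$.
\end{theorem}

\begin{proof}
Suppose that such a map exists.
It extends to a $G$-map from $\hX$ to the unit disk of $W$, and so induces a pointed $G$-map $f\colon Z\to S^W$.
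Let $z\in\rH_G^D(Z)$ be the pull-back of the Thom class.
The image of $z$ in $H_G^D(\hX)$ is the pull-back of the Euler class of $W$.
By (1) the map $H^*(\B G)\to H_G^*(\hX)$ is injective, so $z\neq0$ by (3).
We now show that $z=0$.

Let $\widetilde A$ be the unreduced suspension of $A$, that is, the mapping cone of $A_+\to S^0$.
Put $Z_j:=\widetilde A^{\wedge j}\wedge Z$.
Then $Z_0=Z$, and there are cofiber sequences
\[
A_+\wedge Z_j\longrightarrow Z_j\longrightarrow Z_{j+1}.
\]
Each space $A_+\wedge Z_j=\widetilde A^{\wedge j}\wedge(A_+\wedge Z)$ is $n$-split by (2).

We construct classes $f_j\in[\Sigma Z_j,T_{s-j}]_G$ for $0\leq j\leq s$.
Let $f_0$ be the composite of $\Sigma f$ with $S\to T_s$.
Suppose $f_j$ is given and $j<s$.
By Proposition \ref{prop:miller}, the restriction of $f_j$ to $\Sigma(A_+\wedge Z_j)$ becomes trivial after projection to $T_{s-j-1}$.
Hence the projection of $f_j$ to $T_{s-j-1}$ extends over $\Sigma Z_{j+1}$, and we let $f_{j+1}$ be an extension.

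The last class $f_s$ lies in $[\Sigma Z_s,T_0]_G=\rH_G^D(Z_s)$.
The map $S\to T_0$ represents a generator of $\rH_G^{D+1}(S)\cong\F$, so $f_s$ restricts on $Z$ to a unit multiple of $z$.
Thus $z$ lies in the image of the restriction
\begin{equation}
\label{eq:restr}
\rH_G^D(Z_s)\longrightarrow\rH_G^D(Z).
\end{equation}

It remains to see that \eqref{eq:restr} is zero.
Reduced Borel cohomology is the functor $\Ext^*_{\F[G]}(-,\F)$ applied to the reduced cellular chain complex.
This functor vanishes in degrees $\leq l$ on a complex whose homology vanishes in degrees $\leq l$.

In case (a) both $\widetilde A$ and $Z$ are connected.
So $Z_s$ has no reduced homology in degrees $\leq s$, and $\rH_G^D(Z_s)=0$ because $D\leq s$.

In case (b) let $K_*$ be the mapping cone of the augmentation $C_*(S^{e-1})\to\F$.
Its homology is concentrated in degree $e$.
By Lemma \ref{lem:chain} the inclusion $\F=\rC_*(S^0)\to\rC_*(\widetilde A)$ factors equivariantly through $K_*$.
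Hence the chain map inducing \eqref{eq:restr} factors equivariantly as
\[
\rC_*(Z)\longrightarrow K_*^{\otimes s}\otimes\rC_*(Z)\longrightarrow\rC_*(\widetilde A)^{\otimes s}\otimes\rC_*(Z)=\rC_*(Z_s).
\]
The middle complex has no homology in degrees $\leq es$, since $Z$ is connected.
As $D\leq es$, the map \eqref{eq:restr} is zero.

In both cases $z=0$, which is a contradiction.
\end{proof}

\section{Bundles of Grassmann and flag manifolds}
\label{sec:bundles}

In this section we construct the space $\hX$ and verify assumptions (1) and (2) of Theorem \ref{th:criterion}.
Here $X$ is either $F_{q,n}$, which for $q=2$ is $\Gr$, or $\oGr$ with $n$ even and $G=\Z/2$.

\subsection{A second action}
Write $\R^{qn}=\bigoplus_{g\in G}L_g$, where each $L_g$ is a copy of $\R^n$.
For $h\in G$ let $\tau_h$ be the isometry that maps every $L_g$ identically onto $L_{g+h}$.
This defines a second action $\tau$ of $G$ on $X$, which commutes with the given one.
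In the oriented case this uses that $n$ is even, so that $\tau$ preserves the orientation of $\R^{2n}$.
Define
\[
\hX:=(\E G\times X)/\big((v,x)\sim(hv,\tau_hx)\big),\qquad h\cdot[v,x]:=[v,h\cdot x].
\]
Then $\hX$ is a connected $G$-space of finite type, and it is a bundle over $B$ on which $G$ acts fiberwise.
We identify $X$ with the fiber over $b_0$ and put $Z=\hX/X$.

\begin{proposition}
\label{prop:section}
There is a $G$-map $\E G\longrightarrow\hX$.
\end{proposition}

\begin{proof}
Let $x_0=(L_g)_{g\in G}$; in the oriented case let $x_0$ be $L_0$ with its standard orientation.
Then $h\cdot x_0=\tau_{-h}x_0$ for all $h\in G$.
Therefore $h\cdot[v,x_0]=[v,\tau_{-h}x_0]=[hv,x_0]$, and the map $v\mapsto[v,x_0]$ is equivariant.
\end{proof}

\subsection{Splitting over a free orbit}

\begin{lemma}
\label{lem:fiber}
Let $A$ be a CW complex, and let $\mathcal E'\to\mathcal E$ be a map of fiber bundles over $A\times B$ that is $n$-connected on every fiber.
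Let $\mathcal E_0'$ and $\mathcal E_0$ be the parts over $A\times\{b_0\}$.
Then the mapping cone of $\mathcal E'/\mathcal E'_0\to\mathcal E/\mathcal E_0$ has zero reduced cohomology in degrees $\leq n+1$.
\end{lemma}

\begin{proof}
Replace the map by the inclusion into its fiberwise mapping cylinder, and let $(F,F')$ be the pair of fibers.
The relative Serre spectral sequence converges to the cohomology in question, and its $E_2$-term is
\[
H^i\big(A\times B,A\times\{b_0\};\mathcal H^j(F,F')\big).
\]
This group is zero for $j\leq n$ by assumption, and for $i=0$ because $B$ is connected.
\end{proof}

\begin{proposition}
\label{prop:split1}
The $G$-space $G_+\wedge Z$ is $n$-split.
\end{proposition}

\begin{proof}
Let $Y=\B\OO(n)^{q-1}$, or $Y=\B\SO(n)$ in the oriented case.
The tautological bundles on $X$ are $\tau$-equivariant, so they extend to $\hX$.
Classifying $q-1$ of them gives a non-equivariant map $\hX\to Y\times B$ over $B$.
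It is $n$-connected on fibers by Lemma \ref{lem:conn}.
By Lemma \ref{lem:fiber}, with $A$ a point, the mapping cone of the induced map $\psi\colon Z\to Y_+\wedge B$ has zero reduced cohomology in degrees $\leq n+1$.
The same then holds for the $G$-map
\[
G_+\wedge Z\longrightarrow(G\times Y)_+\wedge B,\qquad(g,x)\longmapsto\big(g,\psi((-g)\cdot x)\big),
\]
where $G$ acts on the target through the factor $G$ only.
\end{proof}

\subsection{Splitting over a smaller Grassmann manifold}
Now let $G=\Z/2$, and let $n$ be even.
We take $B=\RP^\infty$ and regard its points as lines $\ell$.
The two eigenspaces of the involution $\tau$ of $\R^{2n}$ both have dimension $n$.
In coordinates adapted to them,
\[
\hX=\{(\ell,V):\ell\in\RP^\infty,\ V\subseteq\R^n\oplus(\R^n\otimes\ell),\ \dim V=n\},\qquad\omega\cdot(\ell,V)=(\ell,V^\perp),
\]
with $V$ oriented if $X=\oGr$.
Note that if $J$ is an oriented space of even dimension, then $J\otimes\ell$ inherits an orientation, because the two unit vectors of $\ell$ give the same one.

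\begin{proposition}
\label{prop:split2}
Let $X=\Gr$ with $n$ even, or $X=\oGr$ with $n$ divisible by $4$.
Let $A=G_{n/2}(\R^n)$ with the orthogonal complement action.
Then $A_+\wedge Z$ is $n$-split.
\end{proposition}

\begin{proof}
First let $X=\Gr$.
Let $\mathcal E$ be the bundle over $A\times B$ of all triples $(J,\ell,U)$ with $J\in A$, $\ell\in B$ and
\[
U\subseteq\R^n\oplus\R^n\oplus(\R^n\otimes\ell),\qquad\dim U=3n/2.
\]
It has the action $\omega\cdot(J,\ell,U)=(J^\perp,\ell,U^\perp)$.
Define two maps over $A\times B$ by
\begin{align*}
\mu&\colon A\times\hX\longrightarrow\mathcal E, & \mu(J,\ell,V)&=(J,\ell,J\oplus V),\\
\nu&\colon A\times B\times X\longrightarrow\mathcal E, & \nu(J,\ell,V)&=(J,\ell,V\oplus(J\otimes\ell)).
\end{align*}
For $\mu$ the space $J$ lies in the first summand and $V$ in the last two.
For $\nu$ the space $V$ lies in the first two summands and $J\otimes\ell$ in the last one.
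The complement of such a direct sum is the direct sum of the complements, so both maps are equivariant.

On each fiber, in suitable coordinates, both maps are the standard inclusion $\Gr\to G_{3n/2}(\R^{3n})$.
Its image is the union of the Schubert cells whose partitions fit into an $n\times n$ square; see \cite[\S6]{MS}.
This includes all cells of dimension $\leq n$, so the inclusion is $n$-connected.
Collapsing the parts over $A\times\{b_0\}$ gives the $G$-maps
\[
A_+\wedge Z\longrightarrow\mathcal E/\mathcal E_0\longleftarrow(A\times X)_+\wedge B,
\]
and Lemma \ref{lem:fiber} shows that $A_+\wedge Z$ is $n$-split.

Now let $X=\oGr$ with $4\mid n$.
Replace $\mathcal E$ by its double cover consisting of the triples $(J,\ell,U)$ with both $J$ and $U$ oriented, taken up to reversing the two orientations simultaneously.
This is again a bundle over $A\times B$.
Since $n/2$ and $3n/2$ are even, taking oriented complements defines an involution on it.
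To define $\mu$ and $\nu$, orient $J$ arbitrarily and give $J\oplus V$ and $V\oplus(J\otimes\ell)$ the direct sum orientations.
The resulting points do not depend on the orientation chosen for $J$.
All summands have even dimension, so reordering them preserves orientations, and $\mu$ and $\nu$ are equivariant.
On fibers they are the pull-backs of the previous inclusions to the orientation double covers, and so are still $n$-connected.
We conclude as before.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

We apply Theorem \ref{th:criterion} to the pairs $(\hX,X)$ of Section \ref{sec:bundles} and to $W=W_q^{\oplus k}$.
The dimension $D=(q-1)k$ is even when $p$ is odd.
Assumption (1) holds by Proposition \ref{prop:section}.
Assumption (3) holds because $W$ has no trivial summand.
Indeed, its Euler class is then a product of non-zero linear forms in a polynomial subalgebra of $H^*(\B G)$, the one generated by $H^1(\B G)$ for $p=2$ and by the Bocksteins of $H^1(\B G)$ for odd $p$.
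It remains to choose $A$, $e$ and $s$.

\begin{proof}[Proof of Theorem \ref{th:main1}]
Here $p=q=2$ and $S(W)=S^{D-1}$, so the conclusion of Theorem \ref{th:criterion} reads $\ind X\geq D$.

For (ii) take $A=\Z/2$, $e=1$ and $D=s$.
Assumption (2) holds by Proposition \ref{prop:split1}, and $2^sD=s2^s<n$.
Hence $\ind X\geq s$.

For $a=0$, part (i) is contained in (ii).
So let $a\geq1$, and let $a\geq2$ in the oriented case.
Take $A=G_{n/2}(\R^n)$.
Since $n/2=2^{a-1}(2b+1)$, formula \eqref{eq:BBKV} gives $\Index_{\Z/2}(A;\F_2)=\langle t^{2^a}\rangle$, and we may take $e=2^a$.
Assumption (2) holds by Proposition \ref{prop:split2}.
For $D=es=2^as$ we have
\[
2^sD=2^a\cdot s2^s\leq2^a\cdot2b<n.
\]
Hence $\ind X\geq2^as$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main2}]
The inequalities follow from Proposition \ref{prop:onestep} and \eqref{eq:BBKV}.
If $n$ is a power of two, then the two sides of \eqref{eq:known} agree, so the lower bound is attained.
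\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main3}]
Take $X=F_{q,n}$, $A=G$, $e=1$ and $s=D$.
Assumption (2) holds by Proposition \ref{prop:split1}, and $p^sD=Dp^D<n$.
By Theorem \ref{th:criterion} there is no $G$-map $F_{q,n}\to S(W_q^{\oplus k})$.
\end{proof}

\begin{small}
\begin{thebibliography}{99}

\bibitem{BBKV}
Dj. Barali\'c, P. V. M. Blagojevi\'c, R. Karasev, and A. Vu\v{c}i\'c, \emph{Index of Grassmann manifolds and orthogonal shadows}, Forum Math. \textbf{30} (2018), 1539--1572; arXiv:1709.10492.

\bibitem{Bartsch}
T. Bartsch, \emph{On the existence of Borsuk--Ulam theorems}, Topology \textbf{31} (1992), 533--543.

\bibitem{BasuKundu}
S. Basu and B. Kundu, \emph{The index of equidimensional flag manifolds}, arXiv:2207.13302.

\bibitem{BC}
A. K. Bousfield and E. B. Curtis, \emph{A spectral sequence for the homotopy of nice spaces}, Trans. Amer. Math. Soc. \textbf{151} (1970), 457--479.

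\bibitem{BKbook}
A. K. Bousfield and D. M. Kan, \emph{Homotopy Limits, Completions and Localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{BKring}
A. K. Bousfield and D. M. Kan, \emph{The homotopy spectral sequence of a space with coefficients in a ring}, Topology \textbf{11} (1972), 79--106.

\bibitem{Carlsson}
G. Carlsson, \emph{G. B. Segal's Burnside ring conjecture for $(\Z/2)^k$}, Topology \textbf{22} (1983), 83--103.

\bibitem{Christensen}
J. D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{CF1}
P. E. Conner and E. E. Floyd, \emph{Fixed point free involutions and equivariant maps}, Bull. Amer. Math. Soc. \textbf{66} (1960), 416--441.

\bibitem{CF2}
P. E. Conner and E. E. Floyd, \emph{Fixed point free involutions and equivariant maps. II}, Trans. Amer. Math. Soc. \textbf{105} (1962), 222--228.

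\bibitem{Crabb}
M. C. Crabb, \emph{A Borsuk--Ulam theorem for cyclic $p$-groups}, arXiv:2211.08087.

\bibitem{FH}
E. Fadell and S. Husseini, \emph{An ideal-valued cohomological index theory with applications to Borsuk--Ulam and Bourgin--Yang theorems}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988), 73--85.

\bibitem{HM}
J. R. Harper and H. R. Miller, \emph{On the double suspension homomorphism at odd primes}, Trans. Amer. Math. Soc. \textbf{273} (1982), 319--331.

\bibitem{Karasev}
R. N. Karasev, \emph{$Z_2$-index of the grassmanian $G_{2n}^n$}, arXiv:1006.2263.

\bibitem{Lannes}
J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 135--244.

\bibitem{Miller}
H. Miller, \emph{The Sullivan conjecture on maps from classifying spaces}, Ann. of Math. (2) \textbf{120} (1984), 39--87; correction, \textbf{121} (1985), 605--609.

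\bibitem{MS}
J. W. Milnor and J. D. Stasheff, \emph{Characteristic Classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem{Schwartz}
L. Schwartz, \emph{Unstable Modules over the Steenrod Algebra and Sullivan's Fixed Point Set Conjecture}, University of Chicago Press, 1994.

\bibitem{Stolz}
S. Stolz, \emph{The level of real projective spaces}, Comment. Math. Helv. \textbf{64} (1989), 661--674.

\bibitem{Walker}
J. W. Walker, \emph{A homology version of the Borsuk--Ulam theorem}, Amer. Math. Monthly \textbf{90} (1983), 466--468.

\bibitem{Yang}
C.-T. Yang, \emph{On theorems of Borsuk--Ulam, Kakutani--Yamabe--Yujob\^o and Dyson. I}, Ann. of Math. (2) \textbf{60} (1954), 262--282.

\end{thebibliography}
\end{small}

\end{document}
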